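\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb C}\def\E{\mathbb E}\def\P{\mathbb P}\def\Z{\mathbb Z}
\def\H{\mathcal H}\def\I{\mathcal I}\def\J{\mathcal J}\def\L{\mathcal L}
\def\M{\mathcal M}\def\N{\mathcal N}\def\S{\mathcal S}\def\W{\mathcal W}
\def\d{\mathrm d}\def\e{\mathrm e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum walks on groups: the weak limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the weak limit theorem for all homogeneous or stationary random quantum
walks with a finite first moment on a countable group, when distances are measured
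by walls. This covers Coxeter groups, right-angled Artin groups, groups acting on
CAT(0) cube complexes, and hyperbolic lattices of any dimension. No spectral
assumption is made. The asymptotic speed always exists, and it vanishes on the
singular subspace. Some assumption on the geometry is necessary: we construct a
homogeneous nearest-neighbour walk on a finitely generated group for which the weak
limit theorem is false. The positive results follow from commutator estimates in
semifinite von Neumann algebras.
\end{abstract}

\section{Introduction}

The basic limit theorem for quantum walks is due to Konno \cite{Kon02}. It says that
the position $X_n$ of a homogeneous walk on $\Z$, divided by the time $n$, converges
in law. The Fourier transform extends this result to homogeneous walks on $\Z^d$
\cite{GJS04,Sak21}. For position dependent coins, Suzuki \cite{Suz16} proposed to
exclude singular continuous spectrum, and then to transport the asymptotic velocity
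of a homogeneous walk with wave operators. Richard, Suzuki and Tiedra de Aldecoa
\cite{RST1,RST2} carried out this programme for coins with different limits at
$\pm\infty$, and Wada \cite{Wad20} did so for a class of long-range coins.

Much less is known when the underlying group is not abelian. On regular trees, weak
limit theorems have been obtained for walks which reduce by symmetry to the
half-line \cite{CHKS09,Kar10}. Tiedra de Aldecoa \cite{Tie21} extended the spectral
and scattering theory of \cite{RST1,RST2} to a class of anisotropic walks on trees,
and left the asymptotic velocity and the weak limit theorem as open problems. In the
presence of disorder, there are results on the spectral type on trees \cite{HJ14}
and on a hyperbolic lattice \cite{BO26}, as well as time-averaged ballistic lower
bounds on trees \cite{AW12,Kle96}. These do not give a limit law.

For classical random walks the situation is simple. By Kingman's subadditive ergodic
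theorem \cite{Kin68}, the ratio $d(e,X_n)/n$ converges for every group, every
left-invariant metric $d$ and every step distribution with a finite first moment.
This argument has no direct quantum counterpart. A quantum walk has no trajectories,
and even its mean distance is not subadditive: for the Hadamard walk, the mean
distances at times $2$, $3$ and $5$ are $1$, $3/2$ and $21/8$. It is thus natural to
ask whether a weak limit theorem holds on general groups, where the evolution
operator cannot be diagonalised and its spectral type may be unknown.

In this paper, we give two answers. The first is positive and concerns metrics which
count the walls separating two points. For such metrics, every stationary quantum
walk with a finite first moment has an asymptotic speed (Theorem \ref{thm_speed}).
Singular continuous spectrum need not be excluded, because it only contributes to
the atom of the limit law at zero (Theorem \ref{thm_sing}). This may be compared
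with the absence of ballistic motion for pure point spectrum \cite{CFV26,Sim90}. The
results also hold in continuous time, in particular for the Anderson model on trees
and hyperbolic lattices at any disorder. They give as well a weak limit theorem for
the distance and the exit branch of the walks of \cite{Tie21}. The second answer is
negative: for word metrics on arbitrary groups, the quantum analogue of the
classical theorem is false (Theorem \ref{thm_false}).

The idea of the positive result is the following. Let $P$ be the projection on one
side of a wall. With respect to a suitable trace, the mean distance at time $n$ is
the squared Hilbert--Schmidt norm of $U^{-n}PU^n-P$. The trace norm of this operator
\emph{is} subadditive, so the triangle inequality is almost an equality at large
times. We show that this forces successive increments of $U^{-n}PU^n$ to be almost
orthogonal. In other words, the walker seldom recrosses a wall, and the distance is
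asymptotically additive. Our trace is modelled on the trace per unit volume
\cite{BES94}. Trace class scattering theory cannot replace this argument, since the
Kato--Rosenblum theorem fails for general semifinite traces \cite{LSSW18}.

Section \ref{sec_model} describes the model and states the results. Section
\ref{sec_abstract} contains the abstract commutator estimates. They are applied to
quantum walks in Section \ref{sec_walks}. Section \ref{sec_false}, which can be read
independently, is devoted to the counterexample.

\section{Model and main results}\label{sec_model}

Let $\Gamma$ be a countable group with identity $e$, and let
$\H:=\ell^2(\Gamma,\C^m)$, with canonical basis $(\delta_{x,i})$. The $m\times m$
blocks of a bounded operator $c$ in $\H$ are written $c(x,y)$. We fix a
left-invariant pseudo-metric $d$ on $\Gamma$, set $|x|:=d(e,x)$, and write $Q$ for
the operator of multiplication by $|x|$.

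\begin{Assumption}[Wall metric]\label{ass_wall}
There is a $\sigma$-finite Borel measure $\nu$ on $\W:=\{0,1\}^\Gamma$, invariant
under the action $(gw)(x):=w(g^{-1}x)$, such that
$$
d(x,y)=\nu\{w\in\W\mid w(x)\ne w(y)\}<\infty,\quad x,y\in\Gamma.
$$
\end{Assumption}

This is the notion of measured walls of \cite{CMV04}, in the form given in
\cite{CSV12}. It is satisfied in the following cases.
\begin{enumerate}
\item[(a)] $d(x,y)$ is the distance between $xo$ and $yo$, for an isometric action
on a median space with base point $o$ \cite{CDH10}. Trees and $1$-skeleta of CAT(0)
cube complexes are median. This includes the standard word metrics of $\Z^d$, of
free groups and of all right-angled Artin groups.
\item[(b)] $d$ is the standard word metric of a Coxeter group \cite{BJS88}.
\item[(c)] $d$ is induced as in (a) by an isometric action on a real hyperbolic
space \cite{CDH10,CMV04}. This covers the hyperbolic distance on periodic hyperbolic
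lattices. The action need not be discrete, so one can also take
$|x|=\log\|\pi(x)\|$ for any representation $\pi:\Gamma\to\mathrm{SL}(2,\C)$.
\end{enumerate}

Let $\Gamma$ act by measure preserving transformations on a standard probability
space $(\Omega,\P)$. A measurable family $c=(c_\omega)$ of bounded operators in $\H$
is \emph{stationary} if $c_{g\omega}(gx,gy)=c_\omega(x,y)$ for all
$g,x,y\in\Gamma$. Homogeneous operators correspond to $\Omega$ being a point.

\begin{Assumption}[Finite first moment]\label{ass_U}
$U$ is a stationary family of unitary operators, and
$\sum_{x\in\Gamma}|x|\,\E\|U(x,e)\|<\infty$.
\end{Assumption}

For example, $U$ can be any finite product of homogeneous shifts and of coins which
are constant, periodic, quasi-periodic or i.i.d.

\begin{Theorem}[Asymptotic speed]\label{thm_speed}
Suppose that Assumptions \ref{ass_wall} and \ref{ass_U} hold. Then there is a
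measurable family of self-adjoint operators $V_\omega\ge0$, commuting with
$U_\omega$, such that for each bounded continuous function $f:[0,\infty)\to\C$
\begin{equation}\label{eq_main}
\lim_{n\to\infty}U^{-n}f(Q/n)\,U^n=f(V)\quad\hbox{strongly in }L^2(\Omega,\H).
\end{equation}
\end{Theorem}

For a unit vector $\Psi\in\H$, let $X_n$ take the value $x$ with probability
$\|(U_\omega^n\Psi)(x)\|^2$. The theorem implies that the law of $|X_n|/n$ converges
weakly to the spectral measure of $V_\omega$ in the state $\Psi$. For random coins,
this convergence holds in $\P$-probability.

\begin{Theorem}[Singular states have speed zero]\label{thm_sing}
Under the same assumptions, $V_\omega$ vanishes on
$\H_{\rm p}(U_\omega)\oplus\H_{\rm sc}(U_\omega)$ for almost every $\omega$.
\end{Theorem}

\begin{Corollary}[Continuous time]\label{cor_cont}
Suppose that Assumption \ref{ass_wall} holds. Let $H$ be a uniformly bounded
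stationary family of self-adjoint operators, with $H(x,e)=0$ for $x$ outside a fixed
finite set. Then Theorems \ref{thm_speed} and \ref{thm_sing} apply to $U=\e^{-iH}$,
and \eqref{eq_main} holds along real times.
\end{Corollary}

\begin{Corollary}[Anisotropic coins]\label{cor_aniso}
Suppose that Assumption \ref{ass_wall} holds. Let $j_1,\ldots,j_r$ be the
characteristic functions of a partition of $\Gamma$. Let $U_1,\ldots,U_r$ satisfy
Assumption \ref{ass_U}, with speeds $V_i$ and with $[j_i,U_i]$ trace class in $\H$.
Let $\widetilde U$ be unitary, and let $\Psi=\Psi_{\rm p}+\Psi'$ be a unit vector
with $\Psi_{\rm p}\in\H_{\rm p}(\widetilde U)$,
$\Psi'\in\H_{\rm ac}(\widetilde U)$ and
$$
\big\|\widetilde U^n\Psi'-\textstyle\sum_ij_iU_i^n\Psi_i\big\|\to0
\quad\hbox{for some }\Psi_i\in\H_{\rm ac}(U_i).
$$
All these objects may depend measurably on $\omega$. Then the limits
$\Psi_i^+:=\lim_nU_i^{-n}j_iU_i^n\Psi_i$ exist, and for each bounded continuous $f$
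with $f(0)=0$
$$
\big\langle\widetilde U^n\Psi,j_if(Q/n)\widetilde U^n\Psi\big\rangle
\to\big\langle\Psi_i^+,f(V_i)\Psi_i^+\big\rangle\quad\hbox{in probability.}
$$
\end{Corollary}

For the walks of \cite{RST1,RST2} and of \cite{Tie21}, those papers prove the
absence of singular continuous spectrum and the completeness of the wave operators.
The corollary therefore applies to all their initial states. (The asymptotic walks
of \cite{Tie21} depend on the parity of the vertex, and are stationary over a
two-point space $\Omega$.)

Our last theorem shows that Assumption \ref{ass_wall} cannot simply be dropped.

\begin{Theorem}[A walk without a speed]\label{thm_false}
There exist a finitely generated group $\Gamma$, a word length $|\cdot|$ on
$\Gamma$, and a homogeneous unitary operator $U$ in $\ell^2(\Gamma)$ with $U(x,e)=0$
for $|x|>1$, such that the walk started at $\delta_e$ satisfies
$$
\liminf_{n\to\infty}\frac{\E|X_n|}n\le0.98
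\quad\hbox{and}\quad
\limsup_{n\to\infty}\frac{\E|X_n|}n\ge0.999.
$$
In particular, $|X_n|/n$ does not converge in law.
\end{Theorem}

We point out three limits of these results. Theorem \ref{thm_speed} does not decide
whether $V\ne0$ for a given walk. It has no content for groups with property (T), on
which wall metrics are bounded \cite{CMV04}. Finally, the steps of the walk in
Theorem \ref{thm_false} generate a proper subgroup of $\Gamma$.

\section{Commutator estimates for semifinite traces}\label{sec_abstract}

In this section, $\N$ is a von Neumann algebra acting in a Hilbert space, with a
faithful normal semifinite trace $\Tr$. We write $\|A\|_p:=(\Tr|A|^p)^{1/p}$ and
$\L^1:=\{A\in\N\mid\|A\|_1<\infty\}$. The standard properties of these norms can be
found in \cite[Sec.~V.2]{Tak79}.

\subsection{Three projections}

The next lemma rests on the commutation relations for a pair of projections, which
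are classical (see \cite{ASS94}).

\begin{Lemma}[Defect in the triangle inequality]\label{lem_three}
Let $P_0,P_1,P_2\in\N$ be projections with $A:=P_0-P_1\in\L^1$ and
$B:=P_1-P_2\in\L^1$. Set $D:=\|A\|_1+\|B\|_1-\|A+B\|_1$. Then
$$
\|AB\|_2\le4\big(D\,\|A\|_1\big)^{1/4}.
$$
\end{Lemma}

\begin{proof}
(i) Set $J:=\sgn(A+B)$, $J_A:=\sgn A$ and $J_B:=\sgn B$. The number $D$ is the sum
of the two nonnegative numbers $\Tr(|A|-JA)$ and $\Tr(|B|-JB)$. Expanding the square
gives
\begin{equation}\label{eq_sign}
\big\|(J-J_A)|A|^{1/2}\big\|_2^2\le2\Tr(|A|-JA)\le2D,
\end{equation}
and the same holds for $B$.

Let $q:=2P_1-1$. A direct calculation gives $Aq+qA=-2A^2$ and $Bq+qB=2B^2$. Hence
$q$ commutes with $A^2$ and with $|A|$, and $J_Aq+qJ_A+2|A|$ vanishes on the closure
of the range of $|A|$. The self-adjoint operator $T:=\frac12(Jq+qJ)$ therefore
satisfies
$$
(T+|A|)|A|^{1/2}=\tfrac12(J-J_A)|A|^{1/2}q+\tfrac12q(J-J_A)|A|^{1/2}.
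$$
Using \eqref{eq_sign}, and arguing in the same way for $B$, we get
\begin{equation}\label{eq_T}
\big\|(T+|A|)|A|^{1/2}\big\|_2^2\le2D
\quad\hbox{and}\quad
\big\|(T-|B|)|B|^{1/2}\big\|_2^2\le2D.
\end{equation}

(ii) Let $\Pi:=1_{[0,\infty)}(T)$. In the expansion of
$\|\Pi T|A|^{1/2}+\Pi|A|^{3/2}\|_2^2$, the cross term $2\Tr(|A|\Pi T|A|)$ is
nonnegative. The same is true with $1-\Pi$, $-T$, $B$ in place of $\Pi$, $T$, $A$.
So \eqref{eq_T} implies
$$
\Tr\big(\Pi|A|^3\big)\le2D\quad\hbox{and}\quad\Tr\big((1-\Pi)|B|^3\big)\le2D.
$$
We have $\|A\|,\|B\|\le1$, and $x^2\le\varepsilon x+x^3/\varepsilon$ for $x\ge0$ and
$\varepsilon>0$. Thus
\begin{align*}
\|A\Pi B\|_2^2&\le\Tr(\Pi A^2)\le\varepsilon\|A\|_1+2D/\varepsilon,\\
\|A(1-\Pi)B\|_2^2&=\Tr\big(A(1-\Pi)B^2(1-\Pi)A\big)
\le\varepsilon\|A\|_1+2D/\varepsilon.
\end{align*}
Optimising over $\varepsilon$ yields $\|AB\|_2^2\le8(2D\|A\|_1)^{1/2}$, which
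implies the claim.
\end{proof}

\subsection{Asymptotic orthogonality of the increments}

For the rest of the section, $U\in\N$ is a unitary operator and $P\in\N$ is a
projection with $[P,U]\in\L^1$. We set
$$
\alpha(A):=U^{-1}AU,\qquad
S_n:=\alpha^n(P)-P=\sum_{i=0}^{n-1}\alpha^i(S_1),\qquad s_n:=\|S_n\|_1.
$$

\begin{Proposition}\label{prop_orth}
There are numbers $\varepsilon_l$ with $\lim_{l\to\infty}\varepsilon_l=0$ such that
$$
\sum_{j=0}^{k-1}\big\|\alpha^{jl}(S_l)\,S_{jl}\big\|_1\le kl\,\varepsilon_l
\quad\hbox{for all }k,l\ge1.
$$
\end{Proposition}

\begin{proof}
Since $S_{n+l}=S_n+\alpha^n(S_l)$, the sequence $(s_n)$ is subadditive. Hence
$\eta_l:=s_l/l-\inf_ns_n/n$ tends to $0$. Lemma \ref{lem_three} applies to
$A_j:=\alpha^{jl}(S_l)$ and $B_j:=S_{jl}$, with the projections
$\alpha^{(j+1)l}(P)$, $\alpha^{jl}(P)$ and $P$. The defects
$D_j=s_l+s_{jl}-s_{(j+1)l}$ satisfy
$$
\sum_{j=0}^{k-1}D_j=ks_l-s_{kl}\le kl\,\eta_l.
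$$
Fix $\varepsilon>0$. Choose a spectral projection $F$ of $S_1$ with
$\rho:=\Tr F<\infty$ and $\|(1-F)S_1\|_1\le\varepsilon$. Let $F_j$ be the supremum
of the projections $\alpha^i(F)$, $jl\le i<(j+1)l$. Then $\Tr F_j\le l\rho$ and
$\|(1-F_j)A_j\|_1\le l\varepsilon$, so that
$$
\|A_jB_j\|_1\le l\varepsilon+(l\rho)^{1/2}\|A_jB_j\|_2
\le l\varepsilon+4(l\rho)^{1/2}(ls_1D_j)^{1/4}.
$$
By concavity, the sum over $j$ is at most
$kl\big(\varepsilon+4\rho^{1/2}(s_1\eta_l)^{1/4}\big)$. We conclude by letting
$l\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Subspaces without flux}

\begin{Proposition}\label{prop_flux}
Let $z\in\N$ be a projection commuting with $U$. Assume that, for each vector
$\psi$,
\begin{equation}\label{eq_rec}
\sum_{j\ge0}\big\||S_1|^{1/2}U^jz\psi\big\|^2<\infty
\quad\Longrightarrow\quad|S_1|^{1/2}z\psi=0.
\end{equation}
Then $\|S_nz\|_1=o(n)$.
\end{Proposition}

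\begin{proof}
Set $K:=z|S_1|z$, $\Sigma_n:=\sum_{j=0}^{n-1}\alpha^j(K)$ and
$R_n:=(1+\Sigma_n)^{-1}$. The operators $R_n$ decrease strongly to some $R\ge0$.
Since $R\le R_n$, we have $R^{1/2}\Sigma_nR^{1/2}\le1$ for all $n$. So the series in
\eqref{eq_rec} converges for $\psi$ in the range of $R^{1/2}$, and $KR=0$. As
$K\in\L^1$ and the trace is normal, it follows that $\Tr(KR_n)\to0$.

The inequality $\Sigma_n\ge\alpha^j(\Sigma_{n-j})$ implies
$R_n\le\alpha^j(R_{n-j})$. Therefore
$$
t_n:=\Tr(\Sigma_nR_n)=\sum_{j=0}^{n-1}\Tr\big(\alpha^j(K)R_n\big)
\le\sum_{j=0}^{n-1}\Tr(KR_{n-j})=o(n).
$$
The projection $\Pi:=1_{[0,1]}(\Sigma_n)$ satisfies $\Tr(1-\Pi)\le2t_n$ and
$\Tr(\Sigma_n\Pi)\le2t_n$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\|S_nz\|_1&\le\Tr(1-\Pi)+\sum_{j=0}^{n-1}\big\|\alpha^j(S_1)z\Pi\big\|_1\\
&\le2t_n+\sum_{j=0}^{n-1}\big(s_1\Tr(\alpha^j(K)\Pi)\big)^{1/2}
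\le2t_n+(2ns_1t_n)^{1/2}=o(n).\qedhere
\end{align*}
\end{proof}

\section{Quantum walks and wall metrics}\label{sec_walks}

In this section, Assumptions \ref{ass_wall} and \ref{ass_U} are in force. We discard
the trivial case $\nu=0$.

\subsection{The algebra of walls}

Let $\M$ be the von Neumann algebra of essentially bounded stationary families. It
acts in $L^2(\Omega,\H)$ and has the faithful normal finite trace
$\tau(c):=\E\tr c(e,e)$. For $c\in\M$ and $g\in\Gamma$, let $c_g\in\M$ have blocks
$c(x,y)$ if $x=yg$, and $0$ otherwise. Finite sums of such operators form a
$*$-algebra $\M_0$. It is weak$^*$ dense in $\M$, and dense in $L^1(\M)$ and
$L^2(\M)$.

Let $\N$ be the algebra defined in the same way over
$(\Omega\times\W,\P\otimes\nu)$, and set
$$
\Tr A:=\int_\W\E\tr A_{\omega,w}(e,e)\,\d\nu(w),\quad A\ge0.
$$
The invariance of $\P\otimes\nu$ gives $\Tr(A^*A)=\Tr(AA^*)$, so $\Tr$ is a faithful
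normal trace. It is semifinite: for $\W'\subset\W$, the multiplication by
$x\mapsto1_{\W'}(x^{-1}w)$ is a projection of trace $m\nu(\W')$, and these
projections increase to $1$ as $\W'$ increases to $\W$.

We regard $\M$ as a subalgebra of $\N$. For $A\in\L^1$, the functional
$c\mapsto\Tr(cA)$ is normal on $\M$. Hence there is a unique $\I(A)\in L^1(\M)$ with
$$
\tau\big(c\,\I(A)\big)=\Tr(cA),\quad c\in\M.
$$
The map $\I$ is the integration over the walls. It is positive, it commutes with
left and right multiplication by $\M$, and $\|\I(A)\|_1\le\|A\|_1$. Norms of
elements of $L^p(\M)$ are always taken with respect to $\tau$.

Finally, let $P\in\N$ be the projection given by multiplication by $x\mapsto w(x)$.

\begin{Lemma}
One has $[P,U]\in\L^1$.
\end{Lemma}

\begin{proof}
The operator $|[P,U_g]|$ is block diagonal, with block $|w(g)-w(e)|\,|U(g,e)|$ at
$e$. Thus $\|[P,U_g]\|_1\le m|g|\,\E\|U(g,e)\|$, and $\sum_g[P,U_g]$ converges in
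$L^1(\N)$. It also converges to $[P,U]$ in $L^2(\N)$, because
$\|[P,c]\|_2^2=\sum_x|x|\,\E\tr|c(x,e)|^2$ for each $c\in\M$. The two limits
coincide.
\end{proof}

The results and notations of Section \ref{sec_abstract} are thus available.

\subsection{The speed operator}

Define $Z_n:=\I\big(S_n(1-2P)\big)\in L^1(\M)$. The operator
$U^nS_n(1-2P)=[P,[P,U^n]]$ has blocks $(w(x)-w(y))^2U^n(x,y)$. Therefore
\begin{equation}\label{eq_Z}
\tau(c\,U^nZ_n)=\sum_{x\in\Gamma}|x|\,\E\tr\big(c(e,x)U^n(x,e)\big),\quad c\in\M_0.
\end{equation}
This means that $U^nZ_n$ has blocks $d(x,y)U^n(x,y)$.

\begin{Proposition}\label{prop_V}
The sequences $Z_n/n$ and $\I(S_n^2)/n$ converge in $L^1(\M)$ to the same limit $V$.
Moreover, $V\ge0$ and $\alpha(V)=V$.
\end{Proposition}

\begin{proof}
Since $S_{n+l}=S_n+\alpha^n(S_l)$ and $1-2P=\alpha^n(1-2P)+2S_n$, we have
\begin{equation}\label{eq_cocycle}
Z_{n+l}=Z_n+\alpha^n(Z_l)+2\,\I\big(\alpha^n(S_l)S_n\big).
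\end{equation}
Proposition \ref{prop_orth} then gives
$$
\Big\|Z_{kl}-\sum_{j=0}^{k-1}\alpha^{jl}(Z_l)\Big\|_1\le2kl\,\varepsilon_l.
$$
The mean ergodic theorem for $\alpha^l$ holds in $L^2(\M)$, hence in $L^1(\M)$ by
density. So $(kl)^{-1}\sum_{j<k}\alpha^{jl}(Z_l)$ has a limit $V^{(l)}$ as
$k\to\infty$. Also, $\|Z_n-Z_{kl}\|_1\le ls_1$ for $kl\le n<(k+1)l$. It follows that
$$
\limsup_{n\to\infty}\big\|Z_n/n-V^{(l)}\big\|_1\le2\varepsilon_l.
$$
Thus $Z_n/n$ is a Cauchy sequence. Its limit $V$ satisfies $\alpha(V)=V$, because
$\|Z_{n+1}-\alpha(Z_n)\|_1\le3s_1$ by \eqref{eq_cocycle}.

The identity $S_n(1-2P)=S_n^2+[P,S_n]$ is a decomposition into a self-adjoint part
and a skew-adjoint part. For $c\in\M_0$, we have
$$
\big|\Tr(c\,[P,S_n])\big|=\big|\Tr([c,P]S_n)\big|\le\|[c,P]\|_1<\infty.
$$
So the skew-adjoint part of $V$ vanishes, and $V=\lim_n\I(S_n^2)/n\ge0$.
\end{proof}

As a positive element of $L^1(\M)$, $V$ is a self-adjoint operator affiliated with
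$\M$. It is therefore given by a measurable family of operators $V_\omega\ge0$
commuting with $U_\omega$.

\subsection{The weak limit theorem}

Proposition \ref{prop_V} is a statement about the first moment. Since it holds in
norm, we can exponentiate it and obtain the whole limit law.

For $s\ge0$ and $c\in\M$, let $\Phi_s(c)$ have blocks $\e^{-sd(x,y)}c(x,y)$. The
number $d(x,y)$ is the squared distance in $L^2(\nu)$ between the functions
$w\mapsto w(x)-w(e)$ and $w\mapsto w(y)-w(e)$. By Schoenberg's theorem, the kernel
$\e^{-sd}$ is positive definite. Hence $\Phi_s$ is a unital completely positive map
on $\M$ which preserves $\tau$. It extends to a contraction on $L^1(\M)$ and on
$L^2(\M)$. These extensions are strongly continuous in $s\ge0$, as one checks on
$\M_0$.

\begin{Lemma}\label{lem_module}
For each $b\in\M$, one has
$\lim_{s\to0}\sup_{\|c\|\le1}\|\Phi_s(cb)-\Phi_s(c)b\|_2=0$.
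\end{Lemma}

\begin{proof}
Let $\Phi_s=W^*\pi(\cdot)W$ be a Stinespring dilation. The operator
$$
X:=\Phi_s(cb)-\Phi_s(c)\Phi_s(b)=W^*\pi(c)(1-WW^*)\pi(b)W
$$
satisfies $X^*X\le\Phi_s(b^*b)-\Phi_s(b)^*\Phi_s(b)$. Thus
$\|X\|_2^2\le\|b\|_2^2-\|\Phi_s(b)\|_2^2$. The claim follows since $\Phi_s(b)\to b$
in $L^2(\M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_speed}]
(i) Testing against $\M_0$ and using \eqref{eq_Z}, we obtain in $L^1(\M)$ the
identity
$$
\Phi_s(U^n)=U^n-\int_0^s\Phi_r(U^nZ_n)\,\d r.
$$
Fix $R>0$, and set $b:=\min(V,R)\in\M$ and $G_n(\lambda):=\Phi_{\lambda/n}(U^n)$.
Then $G_n'(\lambda)=-\Phi_{\lambda/n}(U^nZ_n/n)$, and so
$$
\|G_n'(\lambda)+G_n(\lambda)b\|_1
\le\|Z_n/n-b\|_1+\big\|\Phi_{\lambda/n}(U^nb)-\Phi_{\lambda/n}(U^n)b\big\|_1.
$$
Fix $t>0$. By Proposition \ref{prop_V} and Lemma \ref{lem_module}, the right-hand
side tends to $\|V-b\|_1$, uniformly in $\lambda\in[0,t]$. We integrate the
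derivative of $\lambda\mapsto G_n(\lambda)\e^{-(t-\lambda)b}$ over $[0,t]$. Since
$b\ge0$, this gives
$$
\limsup_{n\to\infty}\big\|G_n(t)-U^n\e^{-tb}\big\|_1\le t\,\|V-b\|_1.
$$
Letting $R\to\infty$, we find that $\Phi_{t/n}(U^n)-U^n\e^{-tV}$ tends to $0$ in
$L^1(\M)$. Its operator norm is at most $2$, so it also tends to $0$ in $L^2(\M)$.

(ii) By stationarity, $\|c\|_2^2=\sum_i\E\|c\,\delta_{y,i}\|^2$ for each $c\in\M$
and $y\in\Gamma$. Furthermore, the triangle inequality for $d$ gives
$$
\big\|\Phi_s(U^n)\delta_{y,i}-\e^{-sQ}U^n\delta_{y,i}\big\|\le s|y|.
$$
Therefore $U^{-n}\e^{-tQ/n}U^n\delta_{y,i}\to\e^{-tV}\delta_{y,i}$ in
$L^2(\Omega,\H)$. All these operators are contractions commuting with
$L^\infty(\Omega)$, so \eqref{eq_main} holds for $f(v)=\e^{-tv}$. By the
Stone--Weierstrass theorem, it holds for $f\in C_0([0,\infty))$. If $f$ is only
bounded and continuous, we apply this to $\e^{-v}$ and to $f(v)\e^{-v}$. This gives
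\eqref{eq_main} on the range of $\e^{-V}$, which is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sing}]
Let $z_\omega$ be the projection on the singular subspace of $U_\omega$. This family
is measurable (see \cite[Ch.~V]{CL90}) and stationary, so $z\in\M$. We check
\eqref{eq_rec} in $L^2(\Omega\times\W,\H)$.

If the series in \eqref{eq_rec} converges, then it converges in almost every fibre
$(\omega,w)$. In such a fibre, take $\varphi\in\H$ and let $E^U$ be the spectral
measure of $U_\omega$. The complex measure
$$
\mu:=\big\langle|S_1|^{1/2}\varphi,E^U(\cdot)\,z\psi\big\rangle
$$
is singular, and $\sum_{j\ge0}|\int\zeta^j\,\d\mu(\zeta)|^2<\infty$. Subtracting
from $\mu$ a measure with square-integrable density, we can make all these moments
vanish. By the theorem of F. and M. Riesz, a measure on the circle which annihilates
$\zeta^j$ for all $j\ge0$ is absolutely continuous. Hence $\mu$ is absolutely
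continuous, and $\mu=0$. As $\varphi$ is arbitrary, $|S_1|^{1/2}z\psi=0$.

Propositions \ref{prop_flux} and \ref{prop_V} now give
$\tau(zVz)=\lim_n\Tr(zS_n^2z)/n=0$. Since $V\ge0$, it follows that $Vz=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_cont}]
The operators $c\in\M$ with $\sum_g(1+|g|)\|c_g\|<\infty$ form a Banach algebra
which contains $H$. So $\e^{-iH}$ satisfies Assumption \ref{ass_U}. For
$f(v)=\e^{-\lambda v}$, the derivative of $t\mapsto\e^{itH}f(Q/t)\e^{-itH}$ has norm
$O(1/t)$. Convergence along the integers thus implies convergence along the reals.
General functions $f$ are treated as above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_aniso}]
By the Birman--Krein theorem \cite{BK62}, if two unitary operators $U,U'$ differ by
a trace class operator, then $(U')^{-n}U^n$ converges strongly on $\H_{\rm ac}(U)$.
Applied to $U_i$ and $(2j_i-1)U_i(2j_i-1)$, this gives the existence of $\Psi_i^+$.
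It follows that $\|j_i\widetilde U^n\Psi'-U_i^n\Psi_i^+\|\to0$, and in particular
$\|\Psi_i^+\|\le1$. The orbit of $\Psi_{\rm p}$ is relatively compact, and $f(Q/n)$
and its adjoint tend strongly to $0$. So $\Psi_{\rm p}$ does not contribute to the
limit. It remains to apply Theorem \ref{thm_speed} to $U_i$ and $\Psi_i^+$.
\end{proof}

\section{A quantum walk without a speed}\label{sec_false}

To prove Theorem \ref{thm_false}, we add to a group shortcuts which lead to the
typical positions of a walk at sparse times $n_k$. For a classical walk, such
shortcuts could be used again on each later block of $n_k$ steps. In our walk,
interference between distant blocks changes their statistics, and the shortcuts
become almost useless at later times.

\subsection{A lamplighter walk with delayed interference}

Let $D_j>2j$, $j\ge1$, be integers to be chosen below. Let $Y$ be the disjoint union
of the lines $\{p_l\}_{l\in\Z}$, $\{q_l\}_{l\in\Z}$ and $\{c_{j,l}\}_{l\in\Z}$,
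$j\ge1$. The group $\mathsf B:=\langle t,s\mid s^2=e\rangle$ acts on $Y$ on the
right as follows. The element $t$ increases $l$ by one. The element $s$ makes the
exchanges
$$
p_j\leftrightarrow c_{j,j}\quad\hbox{and}\quad
q_{-j}\leftrightarrow c_{j,D_j-j},\qquad j\ge1,
$$
and fixes all the other points.

Let $G$ be the group of pairs $(f,\beta)$, where $f\subset Y$ is a finite set of
\emph{lit lamps} and $\beta\in\mathsf B$ is the \emph{base position}. The product is
$(f,\beta)(f',\beta'):=(f\triangle f'\beta^{-1},\beta\beta')$. Set $a:=(\{p_0\},e)$
and $b:=(\{q_0\},e)$. At the base position $\beta$, right multiplication by $a$
(resp.\ $b$) switches the lamp $y$ such that $y\beta=p_0$ (resp.\ $y\beta=q_0$). The
\emph{height} of $(f,\beta)$, or of $\beta$, is the exponent sum of $t$ in $\beta$.

Since $s$, $a$ and $b$ are involutions, the element
$$
u:=2^{-1/2}\,t\,(1+is)\,\e^{i\pi a/6}\,\e^{i\pi b/6}
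$$
of the group algebra is unitary. Its support $\S:=\{t,ts\}\{e,a\}\{e,b\}$ consists
of eight elements of height $1$, and generates $G$. Let $U$ be the right convolution
by $u$, on $G$ or on any group containing $G$. For the initial state $\delta_e$, the
position $X_n$ has the law $|u^n(\cdot)|^2$. In this section, $\E$ refers to this
law.

Distinct words in the letters $t$ and $ts$ are distinct elements of $\mathsf B$. So
an element of $\S^n$ determines letters $w_1,\ldots,w_n\in\{t,ts\}$, base positions
$\gamma_i:=w_1\cdots w_i$, and lamps
$$
A_i:=p_0\gamma_i^{-1},\quad B_i:=q_0\gamma_i^{-1},\qquad1\le i\le n.
$$
We call $i$ a \emph{$j$-start} if $(w_{i+1},\ldots,w_{i+j})=(t,\ldots,t,ts)$, and a
\emph{$j$-end} if $(w_{i-j},\ldots,w_{i-1})=(ts,t,\ldots,t)$.

\begin{Lemma}[Law of $X_n$]\label{lem_law}
The only coincidences among the lamps $A_i,B_i$ are $A_i=B_{i+D_j}$, which occurs
exactly when $i$ is a $j$-start and $i+D_j$ is a $j$-end. The letters of $X_n$ are
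independent and uniformly distributed. Given the letters, the lamps are independent.
A lamp occurring once in the list is lit with probability $1/4$, and a lamp
occurring twice is lit with probability $3/4$.
\end{Lemma}

\begin{proof}
We follow a point of $Y$ under successive letters. The point $q_0$ moves to infinity
along its line. The point $p_0$ moves along its line until the first letter $ts$. If
this is letter number $j$, the point passes to $c_{j,j}$. It leaves this line only
if letter number $D_j-j$ is $ts$, and then it passes to $q_{-j}$. If the next $j-1$
letters are $t$, it reaches $q_0$ after $D_j$ letters in all. Otherwise it passes to
some $c_{j',D_{j'}-j'}$ and moves to infinity. This proves the first claim.

Given the letters, the amplitude is $2^{-n/2}$ times a phase times a product over
the lamps. The other claims follow from $\sin^2(\pi/6)=1/4$ and $\sin^2(\pi/3)=3/4$.
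\end{proof}

We now choose the delays. Set $r_k:=2^{k+10}$ for $k\ge1$, and split the positive
integers into consecutive sets $\J_k$ with $r_k-1$ elements. Given an integer $n_k$,
let the numbers $D_j$, $j\in\J_k$, be $2n_k,4n_k,\ldots,2(r_k-1)n_k$.

In the next definitions, $n=n_k$, $j\in\J_k$, and $I$ is a set of $n/4$ consecutive
integers. We set
$$
\mathcal A_j(I):=\{A_i\mid i\in I\hbox{ is a $j$-start}\},\qquad
\mathcal B_j(I):=\{B_i\mid i\in I\hbox{ is a $j$-end}\},
$$
and $\theta_j:=2^{-j}/16+4^{-j}/100$. Let $T_k$ be the set of elements of $\S^n$ for
which each of the sets $\mathcal A_j(I)$ and $\mathcal B_j(I)$, with $j\in\J_k$ and
$I\subset[n/10,9n/10]$, contains at most $\theta_jn$ lit lamps. If $n=n_k$ is large
enough, then:
\begin{enumerate}
\item[(P1)] $X_n\in T_k$ with probability at least $1-1/k$.
\item[(P2)] For all $N$, $j\in\J_k$ and $I$ with $I\cup(I+D_j)\subset[1,N]$, the
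probability that $X_N$ has at most $2\theta_jn$ lit lamps in
$\mathcal A_j(I)\cup\mathcal B_j(I+D_j)$ is at most $r_k^{-3}$.
\end{enumerate}
Indeed, by Lemma \ref{lem_law}, each of these counts is a sum over $i\in I$ of
bounded, stationary, $j$-dependent random variables. Their law depends only on $j$,
and not on the other delays. In (P1), all the lamps considered occur once because
$D_j>n$, and the mean is $2^{-j}n/16$. In (P2), the mean is
$$
\frac n4\Big(2(2^{-j}-4^{-j})\cdot\frac14+4^{-j}\cdot\frac34\Big)
=\Big(\frac{2^{-j}}8+\frac{4^{-j}}{16}\Big)n,
$$
whereas $2\theta_j=2^{-j}/8+4^{-j}/50$. So (P1) and (P2) follow from the strong law
of large numbers, which controls all the intervals in (P1) simultaneously.

We choose the $n_k$ inductively as multiples of $10^5$ which satisfy (P1), (P2) and
$$
n_k\ge20(1+\max\J_k),\qquad n_{k+1}>2N_k
\quad\hbox{with}\quad N_k:=\prod_{l\le k}2r_ln_l.
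$$

\subsection{The shortcuts cannot be reused}

Give the cost $1$ to the elements of $\S^{\pm1}$. Give the cost $0.96\,n_k$ to the
elements of $T_k^{\pm1}$, which we call \emph{shortcuts} of level $k$ and length
$n_k$. Let $L(g)$ be the least total cost of a factorisation of $g\in G$.

\begin{Proposition}\label{prop_lower}
For each $K\ge1$ and $N=N_K$, one has $\E L(X_N)\ge0.999\,N$.
\end{Proposition}

\begin{proof}
Take an optimal factorisation of $X_N$. Expand each element of $T_k^{\pm1}$ as a
product of $n_k$ elements of $\S^{\pm1}$ of the same sign. We obtain a path from $e$
to $X_N$ whose height changes by $\pm1$ at each step. If it has $E$ downward steps,
it has $N+2E$ steps in all.

(i) Consider a shortcut of length $n$ which climbs from the height $h_0$ to $h_0+n$.
Its \emph{core} is $[h_0+n/20,h_0+19n/20]$. We call the shortcut \emph{clean} if the
path visits each height of the core only once. Before such a visit the path is
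strictly lower, and afterwards it is strictly higher. In particular, $0.9\,n<N$, so
clean shortcuts have level at most $K$.

If the shortcut is not clean, at least $n/20$ of its steps cross a unit interval of
heights which the path also crosses downwards. There are at most $2E$ such upward
steps in the whole path, since an interval crossed $v\ge1$ times downwards is
crossed at most $v+1$ times upwards. So the ascending shortcuts which are not clean
have total length at most $40E$. The descending ones have total length at most $E$.
If $\ell$ is the total length of the clean shortcuts, we get
\begin{equation}\label{eq_clean}
L(X_N)\ge N+2E-0.04\,(41E+\ell)\ge N-0.04\,\ell.
\end{equation}

(ii) We show that, at a height $h$ in the core of a clean shortcut, the base
position $\beta$ of the path is the base position $\gamma_h$ determined by $X_N$.
Let $C\subset\mathsf B$ be the set of elements whose normal form begins with a
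positive power of $t$. In the Cayley graph of $\mathsf B$ with generators $t,ts$,
the only edges between $C$ and its complement join $e$ to $t$ and to $ts$. The path
visits $\beta$ once, arriving from outside $\beta C$ and leaving into $\beta C$.
Hence $e\notin\beta C$ and $\gamma_N\in\beta C$. The sequence
$e,\gamma_1,\ldots,\gamma_N$ must then pass through $\beta$, and $\beta=\gamma_h$.

(iii) Fix $k\le K$ and set $n=n_k$. Divide $\{1,\ldots,N\}$ into consecutive
\emph{windows} of $n/4$ integers. A window is \emph{covered} if it lies in
$[h_0+n/10,h_0+9n/10]$ for some clean shortcut of level $k$. Suppose that $I$ and
$I+D_j$ are both covered, with $j\in\J_k$. We claim that $X_N$ has at most
$2\theta_jn$ lit lamps in $\mathcal A_j(I)\cup\mathcal B_j(I+D_j)$.

Let $y=A_i$ or $y=B_{i+D_j}$, with $i\in I$, be a lamp of this set. We follow the
point $y\beta$ as the base position $\beta$, of height $h$, runs along the path. A
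step can switch $y$ only if $y\beta\in\{p_0,q_0\}$ at its upper end. The heights in
$[i,i+j]$ and in $[i+D_j-j-1,i+D_j]$ lie in the two cores. They are thus visited
once, with $\beta=\gamma_h$ by (ii).

In both cases, $y\beta=c_{j,h-i}$ whenever $i+j\le h<i+D_j-j$, because $s$ fixes
$c_{j,l}$ for $j<l<D_j-j$. At the height $i$, the point $y\beta$ is $p_0$ or some
$c_{j',0}$. Earlier it is on the same line with a negative index, since $s$ fixes
these half-lines. At the height $i+D_j$, it is $q_0$ or some $c_{j',D_{j'}}$. Later
it is on the same line with a larger index, for the same reason. At the remaining
heights, $\beta=\gamma_h$ and Lemma \ref{lem_law} applies.

So $y$ can be switched only by the two steps which end at the heights $i$ and
$i+D_j$. These steps belong to the two covering shortcuts. The first can switch $y$
only if $y\in\mathcal A_j(I)$, and the second only if $y\in\mathcal B_j(I+D_j)$. By
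(ii), the letters of the shortcuts agree with those of $X_N$ on the cores. The
definition of $T_k$ then shows that each of the two shortcuts switches at most
$\theta_jn$ of these lamps. This proves the claim.

(iv) Since $2r_kn$ divides $N$, the windows can be partitioned into $4N/(nr_k)$
families of the form $\{I,I+2n,\ldots,I+2(r_k-1)n\}$. Any two windows of a family
differ by some $D_j$ with $j\in\J_k$. By (iii) and (P2), a family contains two
covered windows with probability at most $1/r_k$. The mean number of covered windows
in a family is thus at most $2$.

Each clean shortcut of level $k$ covers a window, and distinct ones cover distinct
windows. Their mean total length is therefore at most $8N/r_k$. Summing over $k$
gives $\E\ell\le N/128$, and the result follows from \eqref{eq_clean}.
\end{proof}

\subsection{Passage to a word metric}

We now realise the shortcuts with finitely many generators. The method, based on
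small cancellation words, is that of Ol'shanskii \cite{Ols99}. We give the details
because the constants matter.

We use the following facts \cite[Sec.~V.9]{LS77}. Let $F$ be a free product, in
which lengths are counted in syllables. Let $\mathcal R\subset F$ be a symmetrised
set of relators satisfying $C'(\lambda)$ with $\lambda\le1/6$. That is, each relator
has length greater than $1/\lambda$, and each of its pieces has less than $\lambda$
times its length. Then the factors of $F$ embed in the quotient by the normal
closure of $\mathcal R$. Moreover, the normal form of each nontrivial element of
this normal closure contains a subword of a cyclically reduced relator, of more than
$1-3\lambda$ times the length of that relator.

\begin{Lemma}\label{lem_embed}
The group $G$ embeds in a group $\Gamma$ with a finite generating set containing
$\S$, whose word length satisfies $|g|\ge L(g)$ on $G$ and $|g|\le0.98\,n_k$ on
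$T_k$.
\end{Lemma}

\begin{proof}
(i) Let $\Sigma$ be the disjoint union of alphabets $\Sigma_1,\ldots,\Sigma_{1000}$,
each with $8^{2000}+1$ letters. Let $F$ be the free product of $G$ and of one group
of order two for each letter. Set $m_k:=0.98\,n_k/1000$. The set $T_k$ has at most
$8^{n_k}\le8^{2000m_k}$ elements. So for each $i$ we can assign to the elements
$g\in T_k$ distinct reduced words $v_i(g)$ of length $m_k$ in $\Sigma_i$. We call
these words blocks. Let $\Gamma$ be the quotient of $F$ by the relators
$$
g^{-1}v_1(g)\cdots v_{1000}(g),\qquad g\in\textstyle\bigcup_kT_k,
$$
with generating set $\S^{\pm1}\cup\Sigma$. Clearly $|g|\le0.98\,n_k$ on $T_k$.

Consider an element of level $k$ of the symmetrised set of relators. Its first
$2m_k+2$ syllables contain a whole block with its two neighbouring syllables. These
determine $g$, the orientation and the position of the block. Together with the
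first syllable, they determine the element. So its pieces have at most
$2m_k+2<3m_k$ syllables, and $C'(3/1000)$ holds. In particular, $G$ embeds in
$\Gamma$.

(ii) Give the cost $1$ to the letters of $\Sigma$. For $g\in G$, let $W$ be a word
of least cost in $\S^{\pm1}\cup\Sigma\cup\bigcup_kT_k^{\pm1}$ which represents $g$
in $\Gamma$. Its cost is at most $|g|$. By minimality, no nonempty subword of $W$ is
trivial in $F$. So the normal form of $W$ is obtained by merging adjacent letters of
$G$.

Suppose that $W$ contains a letter of $\Sigma$. Then $Wg^{-1}$ is nontrivial in $F$
and trivial in $\Gamma$. Its normal form thus contains more than $991m_k$
consecutive syllables of a relator of some level $k$. At most one of these syllables
belongs to $G$, and we discard it if it is at an end. What remains is represented by
a subword of $W$ of cost at least $990m_k$. In $\Gamma$, this subword is equal to
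the inverse of the rest of the relator, whose cost is at most
$10m_k+0.96\,n_k<990m_k$. This contradicts the minimality of $W$. So $W$ is a
factorisation of $g$ in $G$, and $L(g)\le|g|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_false}]
Let $U$ be the right convolution by $u$ on the group $\Gamma$ of Lemma
\ref{lem_embed}. Since $\S$ lies in the generating set, $U$ is a nearest-neighbour
walk and $|X_n|\le n$. By (P1), we have $\E|X_{n_k}|\le(0.98+1/k)\,n_k$. By
Proposition \ref{prop_lower}, we have $\E|X_{N_k}|\ge0.999\,N_k$. As $|X_n|/n$ is
bounded, its convergence in law would imply the convergence of its mean.
\end{proof}

\end{document}
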